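# Incentive-compatible selection in forests: between 5/9 and 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection of a vertex of large progeny in a directed forest, when no vertex may affect its own selection probability. Babichenko, Dean and Tennenholtz showed that the best achievable quality lies between $1/\ln 16\approx0.36$ and $4/5$. We prove that it lies between $5/9$ and $2/3$. We also improve their guarantees for exact mechanisms and for fair mechanisms.

## 1. Introduction

A *forest* is an acyclic digraph with out-degrees at most one. For a vertex $x$, let $T(x)$ be the subtree rooted at $x$. Its size $P(x)$ is the *progeny* of $x$, and $P^*$ is the maximum progeny. Let $F_x$ be the forest $F$ with the out-edge of $x$ deleted.

A *mechanism* assigns probabilities $M(x;F)\ge0$ with sum at most 1. It is *incentive-compatible* (IC) if $M(x;F)=M(x;F_x)$ for all $x$ and $F$. Put
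$$q_n(M)=\min_{|F|=n}\frac{\sum_xM(x;F)P(x)}{P^*}.$$
The *quality* of $M$, as defined in [1], is $\lim_n q_n(M)$.

A mechanism is *exact* if its probabilities always sum to 1. It is *fair* if a root of larger progeny never has smaller probability than another root, and the ratio of two roots' probabilities depends only on their progenies. It is *fair in the limit* if it is a pointwise limit of positive fair mechanisms.

### Previous results

Babichenko, Dean and Tennenholtz [1] gave an IC mechanism of quality at least $1/\ln16$ that is fair in the limit, and an exact IC mechanism of quality at least $1/3$. They also proved an upper bound of $4/5$. To my knowledge, these are the best previous bounds in this model. Their earlier two-path mechanism [2] achieves $2/3$ on a single tree, but has no constant guarantee on forests.

Later work considered acyclic digraphs under a weaker requirement: an agent must not gain by *hiding* edges. There, Zhang, Zhang and Zhao [3] achieved $1/2$, and Zhao, Zhang and Zhao [4] achieved $1/(1+\ln2)\approx0.59$.

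Those guarantees do not apply to the present model. For example, take stars of sizes $4,3,3$ with centres $x,y,z$, and the edge $x\to y$. Under the mechanism of [4], vertex $y$ raises its probability from about $0.33$ to about $0.59$ by adding the edge $y\to z$.

### New results

**Theorem 1.** Every IC mechanism satisfies $\limsup_n q_n\le 2/3$.

**Theorem 2.** There is an explicit IC mechanism with $q_n\ge5/9$ for all $n$.

**Theorem 3.** There is an exact IC mechanism with $q_n\ge5/12$ for all $n$. There is also an IC mechanism, fair in the limit, with $q_n\ge1/(1+\ln4)$ for all $n$.

| Bound | Previous [1] | This paper |
|---|---|---|
| Upper bound | $0.8$ | $2/3$ |
| Lower bound | $0.360\ldots$ | $0.555\ldots$ |
| Lower bound, exact | $0.333\ldots$ | $0.416\ldots$ |
| Lower bound, fair in the limit | $0.360\ldots$ | $0.419\ldots$ |

The ratio between the upper and lower bounds falls from more than $2.2$ to $1.2$. The optimal constant remains undetermined.

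## 2. The upper bound

Consider two trees of nearly equal size. A mechanism of quality $Q$ must put probability about $Q$ or more on their vertices of large progeny. If we join the trees under a new root, these vertices have only half the maximum progeny. If their probabilities were unchanged, we would get $Q\le1-Q/2$.

The difficulty is that a vertex can detect the join even after its own edge is deleted. We construct an averaging procedure under which it almost cannot.

Let $M$ be IC and let $Q=\limsup q_n(M)$. By the standard averaging over relabellings, we may assume that $M(x;F)$ depends only on the isomorphism type of $(F,x)$. This preserves IC and does not decrease $q_n$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ along which $q_n\to Q$.

### 2.1 An invariant mean

Write $+$ for disjoint union of finite unlabelled forests, allowing the empty forest. There is a positive linear functional $\mathfrak m$ on bounded functions of a forest such that
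$$\mathfrak m(1)=1,\qquad \mathfrak m_Z\,\psi(Z+D)=\mathfrak m_Z\,\psi(Z)\quad\text{for every forest }D.$$

The construction is classical. Enumerate the rooted trees, and average $\psi$ over the forests made of between $0$ and $N-1$ copies of each of the first $N$ trees. Translation by a fixed $D$ changes this average by $O(1/N)$. Now take the limit along $\mathcal U$.

### 2.2 Two inequalities

A *word* is a finite sequence $A=(A_1,\dots,A_a)$ of forests. We write $A_{\le i}$ and $A_{>i}$ for its prefixes and suffixes, and $A\cdot R$ for the word with $R$ appended.

Let $[A]$ be the tree obtained from a path $x_1\to\dots\to x_a$ by attaching the roots of $A_i$ to $x_i$. It is empty if $a=0$. Let $T_n(A)$ be obtained by adding a star on $\lfloor n/3\rfloor$ vertices with centre $x_0$, and the edge $x_0\to x_1$ if $a\ge1$. Call $x_0,\dots,x_a$ its *spine*.

Below, $n$ is large and each input forest is padded to $n$ vertices with isolated vertices. Define
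$$f(A\mid B)=\mathfrak m_G\lim_{n\to\mathcal U}M\big(\text{root of }T_n(A);\ T_n(A)+T_n(B)+G\big).$$

First consider $T_n(A)+T_n(B)+G$. Vertices outside the two spines have progeny bounded independently of $n$. Hence the spines have limiting probability at least $Q$. Deleting the edge of $x_i$ leaves
$$T_n(A_{\le i})+T_n(B)+(G+[A_{>i}]).$$
By IC and the invariance of $\mathfrak m$,
$$Q\le\sum_{i=0}^{|A|}f(A_{\le i}\mid B)+\sum_{j=0}^{|B|}f(B_{\le j}\mid A)\le1.\tag{1}$$

Next, attach the roots of $T_n(A)$, of $T_n(B)$, and of a further forest $R$ to one new vertex. Every original spine vertex now has progeny $(1/2+o(1))P^*$. Their limiting total probability $\pi$ therefore satisfies $Q\le1-\pi/2$. Applying IC to each of them gives
$$\sum_{i=0}^{|A|}f\big(A_{\le i}\mid B\cdot(R+[A_{>i}])\big)+\sum_{j=0}^{|B|}f\big(B_{\le j}\mid A\cdot(R+[B_{>j}])\big)\le2(1-Q).\tag{2}$$

### 2.3 Matching the two inequalities

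Let $Z_1,Z_2,\dots$ be forest-valued variables. For a bounded function of finitely many of them, let $\mathbf M$ apply $\mathfrak m$ first in $Z_1$, then in $Z_2$, and so on. The order of the means is never exchanged. The value of $\mathbf M$ is unchanged by:

1. renaming the variables in an order-preserving way;
2. replacing $Z_i$ by $Z_i+D$, where $D$ depends only on variables of larger index.

For a block of $l+1$ consecutive variables, define the forest
$$E(Z_k,\dots,Z_{k+l})=Z_{k+l}+[(Z_k,\dots,Z_{k+l-1})].$$

Fix an integer $a\ge0$ and a list $\ell=(\ell_1,\dots,\ell_m)$ of nonnegative integers. Set $A=(Z_1,\dots,Z_a)$ and $R=Z_{a+1}$. After $Z_{a+1}$, take successive blocks of lengths $\ell_m+1,\dots,\ell_1+1$, **in this order**. Apply $E$ to them to obtain $B_m,\dots,B_1$, and let $B=(B_1,\dots,B_m)$. Define
$$\alpha(i,\ell)=\mathbf M f(A_{\le i}\mid B),\qquad \beta(a,\ell)=\sum_{j=0}^m\mathbf M f(B_{\le j}\mid A).$$
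By property 1, $\alpha(i,\ell)$ does not depend on $a\ge i$. With $\sigma(a,\ell)=\sum_{i=0}^a\alpha(i,\ell)$, inequality (1) gives
$$Q\le\sigma(a,\ell)+\beta(a,\ell)\le1.\tag{3}$$

In the first sum of (2), we have $R+[A_{>i}]=E(Z_{i+1},\dots,Z_{a+1})$. This block comes after the variables of $A_{\le i}$ and before those of $B$. That is exactly the position required for a new last letter of $B$.

In the second sum, property 2 removes the shift $[B_{>j}]$ from $R$. Thus (2) gives
$$\sum_{i=0}^a\alpha\big(i,\ell\cdot(a-i)\big)+\beta(a+1,\ell)\le2(1-Q).\tag{4}$$

Finally, choose $a,m,\ell_1,\ell_2,\dots$ independently, each equal to $k\ge0$ with probability $\varepsilon(1-\varepsilon)^k$. Given $a\ge i$, the variable $a-i$ has the same geometric law. Hence $\ell\cdot(a-i)$ has the law of $\ell$ conditioned on $m\ge1$. The expectation of the left side of (4) is therefore
$$\mathbb E[\sigma\mid m\ge1]+\mathbb E[\beta\mid a\ge1].$$
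Both conditioning events have probability $1-\varepsilon$, and $\sigma,\beta\in[0,1]$. By (3), this expectation is at least $Q-2\varepsilon$. Letting $\varepsilon\to0$ gives $Q\le2(1-Q)$, which proves Theorem 1. ∎

## 3. A mechanism of quality 5/9

### 3.1 Definition

For a vertex $x$, define:

- $p_x=P(x)$;
- $c_x\ge e_x$, the two largest progenies of its children, with missing values set to 0, so that $c_x+e_x<p_x$;
- $s_x$, the largest size of a tree of $F_x$ other than $T(x)$, or 0 if there is none;
- $k_x(t)$, the number of trees of $F_x$ of size at least $t$, for real $t>0$.

Say that $x$ *crosses* $t$ if $c_x<t\le p_x$. It is *paid for* $t$ if, in addition, $t>\max(p_x,s_x)/2$. The *rate* of this payment is $2/k_x(t)$. Put
$$B(x)=\int_{\{t:\ x\text{ is paid for }t\}}\frac{2\,dt}{k_x(t)}.$$
The idea of sharing intervals of thresholds among trees comes from the exact mechanism of [1].

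Intervals with reversed endpoints are empty, and $|\cdot|$ denotes length. Define
$$I(x)=\big(\max(c_x,p_x-c_x,s_x),\ \min(p_x,2c_x)\big],\qquad W(x)=\big(\max(p_x,3s_x),\ 3e_x\big].$$
Let $Z(x)$ be the set of $z\in(c_x,p_x]$ for which some proper descendant $f$ of $x$ satisfies
$$\max\big(p_f,\,3s_x,\,3(p_x-p_f)\big)<z\le\min(2c_f,3e_f).\tag{5}$$
Set $\rho(1)=1/3$ and $\rho(k)=4/(9k)$ for $k\ge2$. The mechanism is defined by
$$U(x)=\int_{I(x)}\rho\big(k_x(z/2)\big)\,dz,\qquad w(x)=B(x)-U(x)-\frac{|W(x)|}3+\frac{|Z(x)|}3,$$
$$M(x;F)=\frac59\cdot\frac{w(x)}{p_x}.$$

The terms have the following roles. Payments for thresholds above $P^*/2$ total exactly $P^*$. Vertices that underestimate $P^*$ are also paid for lower thresholds. The term $U$ takes back part of this excess along one branch, and $W$ does so along a second branch. The term $Z$ reverses $W$ when the tree has grown enough that the second branch loses its payment.

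Every quantity above is determined by $x$ and $F_x$, so $M$ is IC.

It is also nonnegative. If $p_x\le s_x$, then $I(x),W(x),Z(x)$ are empty. Otherwise put $d=p_x-\max(c_x,p_x/2,s_x)$. Then $B(x)\ge2d$, $U(x)\le d/3$ and $|W(x)|/3\le d$.

Theorem 2 therefore follows from two inequalities:
$$\sum_xw(x)\ge P^*,\qquad \mu:=\sum_x\frac{w(x)}{p_x}\le\frac95.\tag{6}$$

### 3.2 Structure of the payments

Rescale all sizes so that $P^*=1$. Fix a largest tree and call it the *main tree*. Let $b$ be the largest size of another tree, or 0 if there is none. Let $u(t)$ count the other trees of size at least $t$. For $x$ in the main tree and $t\le p_x$,
$$s_x=\max(b,1-p_x),\qquad k_x(t)=1+u(t)+\mathbf 1[1-p_x\ge t].$$

Follow a largest child from the main root down to a leaf. Call the vertices on this path *heavy*, and the other vertices of the main tree *light*. Each $t\in(0,1]$ is crossed by exactly one heavy vertex. Write $h(t)$ for its progeny.

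Let $v$ be the heavy vertex with $c_v\le1/2<p_v$, and **write $c=c_v$ and $p=p_v$ for the rest of Section 3**. Put
$$\theta(t)=\frac2{u(t)+2},\qquad J=\{t\in(0,1/2]:1-2t<h(t)<2t\}\subseteq(1/4,1/2].$$

**(a) High thresholds.** Each $t\in(1/2,1]$ is paid at total rate 2, shared equally by one vertex from each tree of size at least $t$. Vertices outside the main tree are paid for no other thresholds.

**(b) Heavy vertices.** The heavy vertex crossing $t\le1/2$ is paid exactly when $t\in J$ and $t>b/2$. Its rate is $\theta(t)$ if $h(t)\le1-t$, and $2/(u(t)+1)$ otherwise. Since $h(t)\le c$ for $t\le c$, and $h(t)=p$ for $c<t\le1/2$,
$$J\cap(1/3,1/2]=(1/3,1/2]\setminus(c,p/2].$$

**(c) Light vertices.** A paid light vertex has progeny greater than $1/3$. It therefore lies in the subtree of the second child of a heavy vertex $g$ with $e_g>1/3$. Such a $g$ has $c_g<2/3<p_g$, so it is unique if it exists. The light vertices of progeny greater than $1/3$ form a path. They are paid at rate $\theta$, and their payments cover $(\max(1/3,b/2),e_g]$.

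**(d) Corrections.** The sets $I(x),W(x),Z(x)$ are empty unless $x$ is $v$ or an ancestor of $v$.

If $t\in J$ and $t>b/2$, the heavy vertex $x$ crossing $2t$ has $2t\in I(x)$. Indeed, $c_x\ge h(t)\ge t$, and both $p_x-c_x$ and $1-p_x$ are at most $1-h(t)<2t$. If moreover $t>1/3$, then $k_x(t)=1+u(t)$.

**(e) A path estimate.** Consider the heavy vertices, or the light vertices, whose progenies lie in $(1/3,1/2]$. If there are any, they form a path. Let $a$ and $q$ be its smallest and largest progenies, and let $\hat h(t)$ be the progeny of its vertex crossing $t$.

The crossed thresholds with $\hat h(t)>1-2t$ form an interval $(t_0,q]$, where $(1-a)/2\le t_0\le1/3$. We have $\hat h=a$ on $(t_0,a]$, and $\hat h(t)\ge t$ throughout. Put
$$\varphi(a)=\frac32-\frac1{2a}.$$
For any function $0\le\omega\le2$, it follows that
$$\int_{t_0}^q\frac{dt}{\hat h(t)}-\int_{t_0}^{1/3}\omega\ \le\ \varphi(a)+\ln\frac qa-\int_{(1-a)/2}^{1/3}\omega.\tag{7}$$
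The right side is at most $\varphi(q)$, because $\varphi'(t)\ge1/t$ for $t\le1/2$.

### 3.3 Expected progeny

Write $\sum_xB(x)=1+H+\Lambda$, where $H$ and $\Lambda$ are the heavy and light payments for thresholds at most $1/2$. Put
$$m=\max(c,p/2,s_v),\qquad S=\max(0,1/2-m).$$
On $(m,1/2]$, vertex $v$ is paid at rate $2=\theta+1$. The next two lemmas together give the first inequality of (6).

**Lemma 4.** $\sum_xU(x)\le H-\frac23S$.

*Proof.* Let $r(t)=\rho(1+u(t))$. This function is nondecreasing and satisfies $3r\le\theta$. We have $U(x)\le\int_{I(x)}r(z/2)\,dz$. The intervals $I(x)$ are disjoint subsets of $(m,1]$, and $m\ge b$.

Suppose first that $(1/3,1/2]\subseteq J$. Then
$$H\ge S+\int_{\max(1/3,b/2)}^{1/2}\theta.$$
Points $z\le1/2$ contribute at most $S/3$ to $\sum U$. For $z>1/2$, substitute $t=(1+2z)/6\ge z/2$. These points contribute at most the displayed integral, as required.

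Otherwise, (b) gives $c<p/2$ and $p>2/3$. Let $R=\int_{\max(p,b)/2}^{1/2}r$. The proper ancestors of $v$ contribute at most $2R$.

If $b\ge p$, then $U(v)=0$. If $b<p$, substitute $t=(z+c)/3\ge z/2$ on $I(v)$. This gives
$$U(v)\le\int_{(\max(1/3,b/2),\,c]}\theta+3\int_{p/3}^{1/3}r\ \le\int_{(\max(1/3,b/2),\,c]}\theta+2R.$$
The last integral is covered by the heavy payments below $v$.

On $(\max(p,b)/2,1/2]$, vertex $v$ is paid at rate
$$\frac2{1+u}\ge4r+\frac23\,\mathbf 1[u=0].$$
The part of this interval where $u=0$ has length $S$. These payments thus cover $4R+\frac23S$. ∎

**Lemma 5.** $\frac13\sum_x|W(x)|\le\Lambda+\frac13\sum_x|Z(x)|+\frac23S$.

*Proof.* If $W(f)\ne\emptyset$, then $e_f>\max(p_f/3,1-p_f)$. This forces $c_f<2/3<p_f$, so there is at most one such $f$. Split $W(f)$ into three parts.

- The points $z>1$ have total length at most $3\Lambda$. This follows from (c), since $z/3>b$ implies $\theta(z/3)=1$.
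- A point $z\le\min(1,2c_f)$ is crossed by a proper ancestor $x$ of $f$. Since $s_x\le s_f$ and $p_x-p_f\le s_f$, it belongs to $Z(x)$.
- If $2c_f<z\le1$, then $f=v$ and $z>2m$. These points have total length at most $2S$. ∎

### 3.4 Total probability when $b>1/2$

Here all $W(x)$ and $Z(x)$ are empty, and $u(t)\ge1$ for $t\le1/2$.

For $t\in(1/4,1/2]$, let $C(t)\,dt$ collect the contributions to $\mu$ of the payments at $t$, the payments at $2t$, and the term $-U$ at $z=2t$. Then $\mu\le\int C$. Define
$$\eta(t)=\frac{2+\mathbf 1[h(t)>1-t]}{3h(t)}\quad\text{on }J\cup(1/3,1/2],$$
and $\eta=0$ elsewhere. Let $\gamma(t)=4$ for $t\le1/3$ and $\gamma(t)=32/9$ for $t>1/3$.

Leave out light payments for the moment. If $t>b/2$, and either $t\le1/3$ or $t\in J$, then
$$C(t)\le\eta(t)+\frac{\gamma(t)}{h(2t)}.\tag{8}$$
For $t\le1/3$, this follows by dropping $U$. For $t>1/3$ and $u=1$, it follows from (b) and (d).

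Raising $u$ above 1 lowers the heavy rate by at least $\frac23\frac{u-1}{u+2}$. It lowers the subtracted rate $2\rho(1+u)$ by only $\frac49\frac{u-1}{u+1}$. Since $h(t)\le h(2t)$, inequality (8) still holds.

For all other $t$, there is no heavy payment at $t$, so $C(t)\le2/t$. Since $\eta\ge1$ on $(1/3,1/2]$, we obtain $C(t)\le\eta(t)+\gamma(t)/(2t)$ in every case.

Now suppose a light vertex of progeny $q$ is paid for $t$. Then $b/2<t\le e_g$ and $h(t)\le c_g<1-q<2t$. So (8) applies, with $h(2t)\ge p_g>2e_g$. Including this payment raises our bound by at most
$$\frac2{3t}-\frac{32}9\Big(\frac1{2t}-\frac1{2e_g}\Big)=\frac{16}{9e_g}-\frac{10}{9t}.$$
Its positive part integrates over $t\le e_g$ to $\frac23-\frac{10}9\ln\frac85<0.145$.

It remains to bound $\int\eta$. If $c\le1/3$, then $J=(\max(c,p/2),1/2]$, and $h=p$ wherever $\eta\neq0$. Direct integration gives $\int\eta\le1/(6p)<1/3$.

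If $c>1/3$, then (7) gives
$$\int\eta\le\frac23\varphi(c)+\frac{\frac23(\frac12-c)+\frac13\big(\frac12-\max(c,1-p)\big)}p.$$
For fixed $c$, this is largest at $p=1-c$. By Cauchy–Schwarz, its value there is
$$2-\frac1{3c}-\frac1{2(1-c)}\le2-\Big(\frac1{\sqrt3}+\frac1{\sqrt2}\Big)^2<0.351.$$
Altogether,
$$\mu<2\ln\tfrac43+\tfrac{16}9\ln\tfrac32+0.145+0.351<1.793.$$

### 3.5 Total probability when $b\le1/2$

Only the main tree receives probability. Set $\omega(t)=4/(9(1-t))$ and
$$\lambda=\begin{cases}\varphi(e_g)-e_g+\frac13&\text{if }g\text{ exists},\\0&\text{otherwise},\end{cases}\qquad \Gamma=\sum_x\frac{|Z(x)|-|W(x)\cap(0,1]|}{3p_x}.$$

**Step 1: eliminating the other trees.** We claim that
$$\mu\le\int_{1/2}^1\frac{2\,dz}{h(z)}+\int_J\frac{1+\mathbf 1[h(t)>1-t]}{h(t)}\,dt-\int_{J\cap(0,1/3]}\omega-\int_{2J\cap(2/3,1]}\frac{dz}{3h(z)}+\lambda+\Gamma.\tag{9}$$

Keep the negative term $-U$ only at the points $z=2t$ with $t\in J$, which are available by (d). Parametrize the part of $W(g)$ above 1 by $z=3t$. It subtracts $1/p_g$ for each $t\in(1/3,e_g]$ with $u(t)=0$.

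We check, for each $t\le1/2$, that replacing $u=u(t)$ by 0 can only increase the total. Suppose $u\ge1$, and put $\delta=u/(u+2)\ge1/3$. Each heavy or light rate increases by at least $\delta$. The subtracted rate $2\rho$ increases by either
$$\frac49\delta\qquad\text{or}\qquad\frac{6u-2}{9(u+1)},$$
and both are at most $\delta$. Since $h(t)\le h(2t)$, this settles all thresholds other than those in $(1/3,e_g]$.

For $t\in(1/3,e_g]$, both branches are paid, so the payments increase by at least $\delta(1/c_g+1/e_g)\ge4\delta/p_g$. Also $h(2t)\ge p_g$, so the subtractions increase by at most $(\delta+1)/p_g\le4\delta/p_g$.

We may therefore compute these terms with $u=0$. The light payments minus the part of $W(g)$ above 1 contribute at most $\lambda$, by (7).

For $t\in J$ with $t\le1/3$, the subtraction from $U$ is $(4/9)/h(2t)$ if $h(2t)\le1-t$, and $(2/3)/h(2t)$ otherwise. Both are at least $\omega(t)$. For $t>1/3$, fact (d) gives the fourth integral. This proves (9).

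**Step 2: bounding $\Gamma$.** Let $z\in Z(x)$, with $f$ as in (5). Then
$$1-p_f<\tfrac23z,\qquad z\le\tfrac35(2c_f)+\tfrac25(3e_f)<\tfrac65p_f.$$
Hence $p_f>5/9$. In particular, $f$ is heavy and $x$ is a proper ancestor of $v$. Also $x\ne g$, since $3(p_g-c_g)>1$.

If $z>3(1-p_f)$, then $z\in W(f)$. Its contribution to $\Gamma$ is cancelled, because $p_f<p_x$ and the sets $Z(x)$ are disjoint.

Otherwise $p_f<z\le3(1-p_f)$, so $p_f<3/4$. Since $3e_f>p_f$, we get $c_f<1/2$, and thus $f=v$. The uncancelled points therefore lie in $(p,\zeta]$, where
$$\zeta=\min\big(2c,\,3(p-c)\big).$$
Those above $2/3$ contribute at most
$$G=\frac13\ln_+\frac{\zeta}{\max(p,2/3)},\qquad \ln_+y=\max(0,\ln y).$$
At an uncancelled point $z\le2/3$, we have $h(z)>1-z/3\ge7z/6$. Therefore
$$\frac{2+1/3}{h(z)}\le\frac2z.\tag{10}$$

**Step 3: the vertices above $v$.** Let $\kappa(z)=2$ for $z\le2/3$ and $\kappa(z)=5/3$ for $z>2/3$. By (b), the range $z>p$ in the first and fourth integrals of (9) contributes $\int_p^1\kappa(z)\,dz/h(z)$. By (10), even after adding the uncancelled points $z\le2/3$, this is at most
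$$K(p)=\int_p^1\frac{\kappa(z)}z\,dz.$$

If $g$ is a proper ancestor of $v$, this estimate has slack on $(c_g,p_g]$. Recall that $Z(g)$ is empty, and write $e=e_g\in(1/3,1/2)$. Since $\kappa$ is nonincreasing and $p_g\le1$, the slack is at least
$$\int_0^e\frac{\kappa(p_g-y)\,y}{p_g(p_g-y)}\,dy\ \ge\int_0^e\frac{\kappa(1-y)\,y}{1-y}\,dy.$$
Subtracting the right side from $\lambda$ leaves
$$\Delta(e)=\frac{31}{18}+\frac13\ln\frac32+e-\frac1{2e}+2\ln(1-e).$$
This function is concave, with $\Delta(0.44)<0.0014$ and $0<\Delta'(0.44)<0.0113$. Hence $\Delta(e)<0.0021$.

We conclude that
$$\mu\le\Psi+0.0021,\tag{11}$$
where $\Psi$ is the sum of $K(p)$, $G$, the remaining parts of the four integrals in (9), and $\lambda$ if $g=v$.

**Step 4: proving $\Psi<1.7972$.** If $c\le1/3$, then $G=0$, $g\ne v$, and no vertex below $v$ is paid. Dropping the negative terms gives
$$\Psi\le\min(1,\,5/2-1/p)+K(p).$$
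This decreases for $p\ge1/2$, and is less than $1.752$ at $p=1/2$.

Assume now that $c>1/3$. By (7), the heavy vertices below $v$ and the $\omega$-term together contribute at most $\ln(3c)+\bar D(c)$, where
$$\bar D(c)=\max_{1/3\le a\le c}D(a),\qquad D(a)=\varphi(a)-\ln(3a)-\frac49\ln\frac{3(1+a)}4.$$
The function $D$ is concave on $[1/3,1/2]$, and
$$D(0.44)<0.05181,\quad 0<D'(0.44)<0.0013,\quad D(3/8)<0.03521,\quad 0<D'(3/8)<0.57.$$
So $\bar D<0.052$ and $\bar D(3/8)=D(3/8)$. Moreover, $\bar D$ has slope less than $0.57$ for $c\ge3/8$.

The remaining contribution of $v$ itself is
$$V=\frac1p\left[\int_{\max(c,p/2)}^p\big(1+\mathbf 1[t>1-p]\big)\,dt-\frac13\Big|\big(2/3,\min(p,2c)\big]\Big|\right].$$

*Case $p\ge2/3$.* For $c\le p/2$, we have $G=0$, and $\ln(3c)+V$ increases with $c$. It therefore suffices to bound $\ln(3c)+V+G$ for $c\ge p/2$. In that range it is at most
$$\ln(3c)+\frac53-\frac{2c}p+\frac2{9p}+\frac13\ln\frac{2c}p,$$
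which is maximized at $c=2p/3$.

If $g=v$, then $e_g\le p/2$, so $\lambda\le11/6-1/p-p/2$. This bound is nonnegative, so we may add it whether or not $g=v$. With $K(p)=-\frac53\ln p$, we obtain
$$\Psi\le0.052+\left[\frac{13}6+\ln2+\frac13\ln\frac43-\frac7{9p}-\frac p2-\frac23\ln p\right].$$
The bracket is concave on $[2/3,1]$. At $p=3/4$, its value is below $1.7355$ and its derivative is $-1/162$. Hence $\Psi<1.789$.

*Case $p\le2/3$.* Here $g\ne v$, and $\Psi$ is at most
$$\Phi(c,p)=\bar D(c)+\ln(3c)+2-\frac{c+\max(c,1-p)}p-2\ln p-\frac13\ln\frac32+\frac13\ln_+\frac{3\zeta}2.$$
Fix $c$. The function $\Phi$ increases with $p$ for $p\le1-c$. For $p>1-c$, away from its breakpoints,
$$\frac{\partial\Phi}{\partial p}=-\frac{2(p-c)}{p^2}+\frac{\mathbf 1[c+2/9<p<5c/3]}{3(p-c)}.$$
This is positive when the indicator is 1, because then $p-c<2p/5$. Otherwise it is negative. So the maximum occurs at $p=2/3$, $p=5c/3$, or $p=1-c$. The first possibility is covered by the previous case.

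On the line $p=5c/3$, the relevant range is $3/8\le c\le2/5$. The slope of $\Phi$ in $c$ is at most $0.57-2/(3c)<0$. The maximum on this line is thus at $(3/8,5/8)$.

On the line $p=1-c$, write $\Phi=\bar D+E+G$, where
$$E(c)=\ln(3c)+2-\frac{2c}{1-c}-2\ln(1-c)-\frac13\ln\frac32.$$
Its derivative $1/c-2c/(1-c)^2$ is decreasing and vanishes at $\sqrt2-1$. There are three ranges.

- For $c\le3/8$, all three terms are nondecreasing.
- For $3/8\le c\le7/18$, their total slope is at most $0.57+0.75-8/3<0$.
- For $c\ge7/18$, we have $G=0$, so $\Phi<0.052+E(\sqrt2-1)<1.790$.

Finally,
$$\Phi(3/8,5/8)=D(3/8)+\frac43\ln\frac98+\frac45+2\ln\frac85-\frac13\ln\frac32<1.7972.$$

Thus $\Psi<1.7972$ in all cases, and (11) gives $\mu<9/5$. This completes the proof of (6) and of Theorem 2. ∎

## 4. Exact mechanisms and fair mechanisms

### 4.1 An exact mechanism of quality 5/12

We use a random default vertex, a standard device in impartial selection [5, 6]. Let $M$ be the mechanism of Theorem 2. Choose a vertex $y$ uniformly at random and run $M$ on $F_y$. If it selects nobody, select $y$.

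For each fixed $y$, this rule is exact and IC. Progenies in $F$ are at least those in $F_y$, so the expected progeny is at least $\frac59\,\mathbb E_yP^*(F_y)$.

Fix a largest tree $T$, of size $L$. If $y\notin T$, then $P^*(F_y)=L$. If $y\in T$, then
$$P^*(F_y)\ge L-\min(P(y),L-P(y)).$$
The sum of these minima over $y\in T$ equals the sum of the distances from a centroid of $T$.

The branches at a centroid have sizes $m_i\le\lfloor L/2\rfloor$, with sum $L-1$. By convexity, the sum of distances is at most
$$\sum_i\frac{m_i(m_i+1)}2\le\Big\lfloor\frac{L^2}4\Big\rfloor.$$
Therefore $\mathbb E_yP^*(F_y)\ge L-L^2/(4n)\ge3L/4$, and $q_n\ge5/12$.

### 4.2 A fair mechanism of quality $1/(1+\ln4)$

Fix an order on the vertices. Compare trees by size, breaking ties by their roots. Following [1], let $A(F)$ be the set of vertices $x$ for which $T(x)$ is the greatest tree of $F_x$.

Members of $A(F)$ lie in the greatest tree of $F$ and have progeny at least $P^*/2$. The parent of a member is again a member. Thus $A(F)$ is a path $a_1\to\dots\to a_k$ ending at that tree's root.

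With $\alpha=1/(1+\ln4)$, define
$$M(x;F)=\begin{cases}0,&x\notin A(F),\\ \alpha,&A(F_x)=\{x\},\\ 2\alpha(1-c_x/p_x),&\text{otherwise}.\end{cases}$$
This depends only on $x$ and $F_x$, so it is IC. In the third case, the largest child of $x$ belongs to $A(F_x)$. Hence $c_x\ge p_x/2$ and $0<M(x;F)\le\alpha$.

Write $P_i=P(a_i)$. For $i\ge2$, we have $a_{i-1}\in A(F_{a_i})$, so $a_i$ receives $2\alpha(1-P_{i-1}/P_i)$. The total probability is at most
$$\alpha+2\alpha\ln(P^*/P_1)\le\alpha(1+\ln4)=1.$$

If $A(F_{a_1})=\{a_1\}$, the expected progeny is $\alpha P_1+2\alpha(P^*-P_1)\ge\alpha P^*$.

Otherwise, the largest child $y$ of $a_1$ belongs to $A(F_{a_1})$ but not to $A(F)$. Its subtree beats every other tree of $F$, so it must lose to the remainder of its own tree. Hence $P(y)\le P^*/2$, and the expected progeny is $2\alpha(P^*-P(y))\ge\alpha P^*$.

Finally, average over all vertex orders. All roots of maximum progeny then receive the same probability $\pi(F)>0$: if there are $j\ge2$ of them, each receives $\alpha/j$. All other roots receive zero.

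For $0<\varepsilon<1$, give each root $x$ the probability
$$\frac{\pi(F)\,\varepsilon^{P^*-P(x)}}{1+n\varepsilon},$$
and extend to non-roots by IC. Each vertex receives at most $(M(x;F)+\varepsilon)/(1+n\varepsilon)$, where $M$ is the averaged mechanism, so the total is at most 1. These mechanisms are positive, fair and IC, and they converge to $M$ as $\varepsilon\to0$. This completes the proof of Theorem 3. ∎
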